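\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{de}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the Growth of the $\ell$-Abelian Complexity\\ of Morphic Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the upper $\ell$-abelian complexity of a morphic word is bounded, or lies between $\log n$ and a power of $\log n$, or is at least a power of $n$. This answers a question of Karhum\"aki, Saarela and Zamboni. If the word is pure morphic or uniformly recurrent, the order in the middle case is exactly $(\log n)^d$ for an integer $d$. The upper abelian complexity of every binary morphic word has order $n^\alpha(\log n)^\beta$. In contrast, we construct a binary automatic word whose $2$-abelian complexity has order $(\log n)^4/\sqrt{\log\log n}$, an order that no $k$-regular sequence has.
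\end{abstract}

\section{Introduction}

This paper is about the possible growth rates of the $\ell$-abelian complexity of morphic words. Let $\sigma$ be a non-erasing morphism on a finite alphabet $\Sigma$ with $\sigma(a)=au$ for a letter $a$ and a nonempty word $u$. The fixed point
\[y=\sigma^\omega(a):=\lim_{N\to\infty}\sigma^N(a)\]
is called \emph{pure morphic}. Its image $x=\pi(y)$ under a letter-to-letter map $\pi\colon\Sigma\to\Gamma$ is called \emph{morphic}, and \emph{$k$-automatic} if all words $\sigma(b)$ have length $k$. Erasing morphisms give no further morphic words \cite[Chapter 7]{AS}. A word is \emph{uniformly recurrent} if each of its factors occurs in all sufficiently long factors.

\begin{de}
Two words are \emph{$\ell$-abelian equivalent} if every word of length at most $\ell$ occurs equally often in both. The \emph{$\ell$-abelian complexity} $\PP_x^{(\ell)}(n)$ is the number of equivalence classes of factors of $x$ of length $n$. The \emph{upper} and the \emph{average} complexity are
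\[\UU_x^{(\ell)}(n):=\max_{m\le n}\PP_x^{(\ell)}(m),\qquad
\Av_x^{(\ell)}(n):=\frac1n\sum_{m=1}^n\PP_x^{(\ell)}(m).\]
\end{de}

The last two functions are needed because the complexity itself oscillates. For example, the $2$-abelian complexity of the Thue--Morse word equals $6$ infinitely often \cite{Gre}, while its upper complexity has order $\log n$ \cite{KSZ}.

We write $g\lesssim h$ for $g=O(h)$, and $g\asymp h$ if also $h\lesssim g$. Our main result is the following theorem.

\begin{theorem}\label{main}
Let $x$ be a morphic word and $\ell\ge1$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] The complexity $\PP_x^{(\ell)}$ is bounded.
\item[(ii)] We have $\log n\lesssim\Av_x^{(\ell)}(n)\le\UU_x^{(\ell)}(n)\lesssim(\log n)^C$ for some $C$.
\item[(iii)] We have $\Av_x^{(\ell)}(n)\gtrsim n^\varepsilon$ for some $\varepsilon>0$.
\end{enumerate}
If $x$ is pure morphic or uniformly recurrent, then in case (ii) there is an integer $d\ge1$ with
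\[\Av_x^{(\ell)}(n)\asymp\UU_x^{(\ell)}(n)\asymp(\log n)^d.\]
\end{theorem}

Every $d\ge1$ occurs (Example~\ref{exd}). For the abelian complexity of binary words we also find the exact order in case (iii).

\begin{theorem}\label{binary}
Every binary morphic word $x$ satisfies
\[\Av_x^{(1)}(n)\asymp\UU_x^{(1)}(n)\asymp n^\alpha(\log n)^\beta.\]
Here $\alpha=\log\rho/\log\theta$ for algebraic numbers $\theta>1$ and $1\le\rho\le\theta$, and $\beta=r-\alpha s$ for integers $r,s\ge0$.
\end{theorem}

The third theorem shows that the hypotheses of both exact statements cannot be dropped.

\begin{theorem}\label{wild}
There are a ternary $2$-automatic word $x$ and a binary $2$-automatic word $x'$ with
\[\PP_x^{(1)}(n)\asymp\PP_{x'}^{(2)}(n)\asymp\frac{(\log n)^4}{\sqrt{\log\log n}}.\]
For no $k\ge2$ is there a $k$-regular sequence of this order.
\end{theorem}

Recall that a sequence $(r(n))$ is \emph{$k$-regular} if its subsequences $(r(k^en+c))$, $0\le c<k^e$, generate a finitely generated $\Z$-module. Greinecker \cite{Gre} and Parreau, Rigo, Rowland and Vandomme \cite{PRRV} proved that the $2$-abelian complexity of the Thue--Morse word is $2$-regular. Their motivation was Rigo's conjecture that the $2$-abelian complexity of every $k$-automatic word is $k$-regular. The conjecture and its version for all $\ell$ were confirmed in many special cases, see \cite{Cou}. Recently Allouche, Rampersad, Rigo, Shallit and Stipulanti \cite{ARRSS} disproved the version for $\ell=1$ by a parity argument. Theorem~\ref{wild} shows that the conjecture fails even up to constant factors, and Theorems~\ref{main} and~\ref{binary} describe structure that is present without regularity.

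For the factor complexity of pure morphic words the possible orders were listed by Pansiot \cite{Pan}. An abelian counterpart was known for fixed points of morphisms on two letters, by work of Blanchet-Sadri, Fox and Rampersad \cite{BFR} and Whiteland \cite{Whi}, see also the survey \cite{FP}. Adamczewski \cite{Ada1,Ada2} determined the growth of the balance function and of the discrepancy for fixed points of primitive morphisms. Theorem~\ref{binary} rests on an extension of his growth result to arbitrary morphisms and codings.

Karhum\"aki, Saarela and Zamboni \cite{KSZ} showed that the complexity of a uniformly recurrent word can be unbounded and still grow arbitrarily slowly. They asked whether it can grow more slowly than $\log n$ for a morphic or pure morphic word, and whether the possible orders can be classified for some class of morphic words. Theorem~\ref{main} answers the first question, and together with Theorem~\ref{binary} it gives such classifications. A logarithmic gap of the same kind is known for $k$-regular sequences \cite{BCH}. We do not determine the exact order in case (iii) when $\ell\ge2$ or when there are more than two letters.

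The sections are arranged as follows.

In Section~\ref{disc} we reduce everything to $\ell=1$ and compare the complexity with the \emph{discrepancy}. In Section~\ref{graph} we write the discrepancy as a sum along a path in the \emph{prefix graph}. We determine its order in Section~\ref{order}. This proves Theorem~\ref{binary} and the three cases of Theorem~\ref{main}.

The discrepancy only measures the diameter of the set of Parikh vectors of a given length. To count these vectors we have to show that they fill a box. We do this in Section~\ref{ur} for uniformly recurrent words, by choosing one end of a factor at random and steering the other end. Section~\ref{pure} extends the count to pure morphic words.

Section~\ref{squares} contains the proof of Theorem~\ref{wild}. It can be read directly after Lemma~\ref{exp}.

We need some more notation. We write $x[i,j):=x_i\cdots x_{j-1}$, and $\Psi(u):=(|u|_c)_c$ is the \emph{Parikh vector} of $u$. The \emph{incidence matrix} $M$ is defined by $\Psi(\sigma(u))=M\Psi(u)$. We assume that every letter of $\Sigma$ occurs in $y$. A letter $b$ is \emph{growing} if $|\sigma^j(b)|\to\infty$. Constants may depend on $\sigma$, $\pi$ and $\ell$.

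\section{The discrepancy}\label{disc}

\begin{lem}\label{block}
Let $x^{[\ell]}$ be the word whose $i$-th letter is $x[i,i+\ell)$. If $x$ is morphic, pure morphic or uniformly recurrent, then so is $x^{[\ell]}$. Furthermore
\[\PP_x^{(\ell)}(n)\asymp\PP_{x^{[\ell]}}^{(1)}(n-\ell+1).\]
\end{lem}
\begin{proof}
This is the usual block construction. Map a factor $u$ of $y$ of length $\ell$ to the list of the first $|\sigma(u_0)|$ factors of length $\ell$ of $\sigma(u)$. This morphism generates $y^{[\ell]}$, and $x^{[\ell]}$ is a letter-to-letter image of $y^{[\ell]}$. Uniform recurrence is clearly preserved. The $\ell$-abelian class of a word is given by the numbers of its factors of length $\ell$ together with its prefix and suffix of length $\ell-1$. For the last two there are boundedly many choices.
\end{proof}

So until the end of Section~\ref{pure} we take $\ell=1$ and write $\PP$, $\UU$ and $\Av$.

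For $c\in\Gamma$ let $\max_c(n)$ and $\min_c(n)$ be the largest and the smallest number of letters $c$ in a factor of $x$ of length $n$. Cutting a factor of length $mn$ in two ways shows $\min_c(n)/n\le\max_c(m)/m$. Hence $\mu_c:=\inf_m\max_c(m)/m$ satisfies
\begin{equation}\label{mu}
\min\nolimits_c(n)\le\mu_cn\le\max\nolimits_c(n)\quad\text{for all }n.
\end{equation}

\begin{de}
Let $f(u):=\Psi(u)-|u|\mu\in\R^\Gamma$. The \emph{discrepancy} of $x$ is
\[D(n):=1+\max\{\|f(u)\|_\infty\mid u\text{ is a factor of }x,\ |u|\le n\}.\]
\end{de}

\begin{lem}\label{compare}
We have $D(n)\lesssim\Av(2n)$ and $\UU(n)\lesssim D(n)^{\#\Gamma-1}$.
\end{lem}
\begin{proof}
Let $B_c:=\max_c-\min_c$. Moving a window by one position changes the number of letters $c$ by at most one, so $B_c(m)<\PP(m)$. Extending two factors of length $m$ by $t$ letters shows $B_c(m)\le B_c(m+t)+B_c(t)$. We average over $1\le t\le n$ and get $B_c(m)\le4\Av(2n)$ for $m\le n$. By~\eqref{mu} this gives the first claim.

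The Parikh vector of a factor of given length $m\le n$ is determined by $\#\Gamma-1$ of its entries. Each entry takes at most $2D(n)$ values, which gives the second claim.
\end{proof}

\section{The prefix graph}\label{graph}

An \emph{exponential polynomial} is a finite sum $w(j)=\sum_\lambda Q_\lambda(j)\lambda^j$ with distinct nonzero complex numbers $\lambda$ and nonzero polynomials $Q_\lambda$. If $w\ne0$, its \emph{order} is $j^r\rho^j$, where $\rho=\max|\lambda|$ and $r$ is the largest degree of a $Q_\lambda$ with $|\lambda|=\rho$. The next lemma is standard.

\begin{lem}\label{exp}
If $w$ has order $j^r\rho^j$, then $\max_{0\le t<C}|w(J+t)|\asymp J^r\rho^J$ for some $C$.
\end{lem}
\begin{proof}
Consider the $\lambda$ with $|\lambda|=\rho$ and $\deg Q_\lambda=r$. Let $C$ be their number and $q_\lambda$ the leading coefficients. Then
\[\frac{w(J+t)}{J^r\rho^J}=\sum_\lambda q_\lambda(\lambda/\rho)^J\lambda^t+o(1).\]
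The norm of the vector $(q_\lambda(\lambda/\rho)^J)_\lambda$ does not depend on $J$, and the Vandermonde matrix $(\lambda^t)$ is invertible.
\end{proof}

Let $g\colon\Sigma^*\to\R$ be \emph{additive}, that is $g(uv)=g(u)+g(v)$. Then $g(\sigma^j(u))$ is an exponential polynomial for $j\ge\#\Sigma$, and the $\lambda$ are eigenvalues of $M$. Since lengths do not decrease under $\sigma$, Lemma~\ref{exp} gives $|\sigma^j(u)|\asymp(j+1)^s\theta^j$ for every nonempty $u$, where $s$ and $\theta\ge1$ depend on $u$.

The following description of prefixes is due to Dumont and Thomas \cite{DT}.

\begin{de}
The \emph{prefix graph} has vertex set $\Sigma$. For every factorization $\sigma(b)=pcp'$ with $c\in\Sigma$ it has an edge $e$ from $b$ to $c$ with label $p_e:=p$. A \emph{path on the levels $[I,J)$} is a sequence $e_{J-1},\dots,e_I$ of consecutive edges, where $0\le I\le J$. It \emph{spells} the word
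\[\sigma^{J-1}(p_{e_{J-1}})\cdots\sigma^I(p_{e_I}).\]
\end{de}

If the path starts at $b$, this word is a prefix of $\sigma^J(b)$ and hence a factor of $y$. The paths from $b$ on the levels $[0,J)$ correspond bijectively to the positions of $\sigma^J(b)$. Such a path spells the prefix before its position and ends at the letter in that position.

The \emph{weight} of a path is the value of $g$ on the word it spells. It equals $\sum_jw_{e_j}(j)$ with $w_e(j):=g(\sigma^j(p_e))$.

\begin{lem}\label{paths}
Let $G$ be a subgraph of the prefix graph. Let $j^r\rho^j$ be the largest among the orders of the constant $1$ and of the $w_e$ with $e\in G$. Let $\Phi(J)-1$ be the largest absolute weight of a path in $G$ on levels below $J$. Then either $\Phi(J)\asymp J^r\rho^J$, or $\rho=1$ and $\Phi(J)\asymp J^{r+1}$.
\end{lem}
\begin{proof}
Single edges and Lemma~\ref{exp} give $\Phi(J)\gtrsim J^r\rho^J$. Summing over the levels gives $\Phi(J)\lesssim J^r\rho^J$ if $\rho>1$, and $\Phi(J)\lesssim J^{r+1}$ if $\rho=1$.

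So let $\rho=1$. Then $w_e(j)=j^r\gamma_e(j)$ up to errors whose absolute values have sum $O(J^r)$ over $j<J$. Here $\gamma_e$ is a linear combination of sequences $\lambda^j$ with $|\lambda|=1$. We call $\sum_j\gamma_{e_j}(j)$ the \emph{leading sum} of a path. Every path consists of boundedly many single edges and paths inside strongly connected components. Hence it suffices to show for each component that its paths have weight $O(J^r)$ or that $\Phi(J)\gtrsim J^{r+1}$.

\emph{Case 1.} Two closed paths at the same vertex, on the same levels $[I,I+q)$, have different leading sums. Move both up by $tq$ levels. The difference of their leading sums is then an exponential polynomial in $t$ of order $1$. By Lemma~\ref{exp} their weights differ by $\gtrsim t^r$ for one out of any $C$ consecutive large $t$. We stack these closed paths up to level $J-O(1)$, once taking the heavier one for every $t$ and once the lighter one. The two weights differ by $\gtrsim J^{r+1}$, so $\Phi(J)\gtrsim J^{r+1}$.

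\emph{Case 2.} There are no such closed paths. Then the leading sum of a path in the component depends only on its end vertices and its levels, because two such paths can be closed by the same path on higher levels. Fix a closed path of length $q\ge1$. By summing geometric series, $t$ copies of it on the levels $[I,I+tq)$ have leading sum $t\eta(I)+O(1)$ uniformly in $I$, where $\eta$ collects the terms with $\lambda^q=1$. If $\eta(I)\ne0$ for some $I$, partial summation gives $\Phi(J)\gtrsim J^{r+1}$.

Now let $\eta=0$. The lengths of the paths between two given vertices lie in one residue class modulo the period of the component, and this period divides $q$. Every large length in the class is attained by a path through any prescribed vertex. So each path can be replaced by one with the same end vertices and levels which consists of consecutive copies of our closed path and $O(1)$ other edges. Therefore all leading sums are bounded, and by partial summation all weights are $O(J^r)$.
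\end{proof}

\section{The order of the discrepancy}\label{order}

Lemma~\ref{paths} bounds weights in terms of levels, but we need bounds in terms of lengths. If $\sigma$ is not primitive, a short factor can use high levels of slowly growing letters. Therefore we sort the edges by their growth.

\begin{theorem}\label{discthm}
For every additive $g$, the function
\[D_g(n):=1+\max\{|g(u)|\mid u\text{ is a factor of }y,\ |u|\le n\}\]
has order $n^\alpha(\log n)^\beta$ with $\alpha$ and $\beta$ as in Theorem~\ref{binary}.
\end{theorem}
\begin{proof}
The \emph{type} of an edge with nonempty label is the function $L(j)=(j+1)^s\theta^j$ with $|\sigma^j(p_e)|\asymp L(j)$. Let $L_1,L_2,\dots$ be the finitely many types in increasing order of growth. Let $G_i$ consist of the edges with empty label and the edges of types $L_1,\dots,L_i$. Let $r_i$, $\rho_i$ and $\Phi_i$ be given by Lemma~\ref{paths} for $G_i$. Since $|g(u)|\lesssim|u|$, we have
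\begin{equation}\label{weightlength}
j^{r_i}\rho_i^j\lesssim L_i(j).
\end{equation}
We call $i$ \emph{accumulating} if the second alternative of Lemma~\ref{paths} holds for $G_i$.

\emph{First step: the candidates.} If $i$ is accumulating, let
\[D_i(n):=J^{r_i+1},\quad\text{where $J$ is maximal with }L_i(0)+\dots+L_i(J)\le n.\]
Otherwise let
\[D_i(n):=J^{r_i}\rho_i^J,\quad\text{where $J$ is maximal with }L_i(J)\le n,\]
with the convention $D_i:=1$ if $L_i$ is constant.

Write $L_i(j)=(j+1)^s\theta^j$. If $\theta>1$, these two functions have the orders $(\log n)^{r_i+1}$ and $n^\alpha(\log n)^{r_i-\alpha s}$, where $\alpha=\log\rho_i/\log\theta$. If $\theta=1$, they have order $n^\alpha$ with a rational $\alpha\in[0,1]$. So all $D_i$ have the required form, and $D_i(Cn)\asymp D_i(n)$.

We have $D_g\gtrsim D_i$. Indeed, in the accumulating case every path in $G_i$ below level $J$ spells a factor of length $O(n)$. In the other case every single edge of $G_i$ below level $J$ does, and we use Lemma~\ref{exp}.

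\emph{Second step: paths.} We show by induction on $i$ that a path in $G_i$ which spells a word of length at most $n$ has weight $O(\max_hD_h(n))$. In $G_0$ all weights are zero.

Suppose that $i$ is not accumulating. We may assume that the path has an edge of type $L_i$. Let $j$ be the highest level of such an edge, so that $L_i(j)\lesssim n$. The part of the path on the levels $\le j$ has absolute weight at most $\Phi_i(j+1)\lesssim D_i(n)$. The part above lies in $G_{i-1}$ and is covered by the induction hypothesis.

Suppose that $i$ is accumulating, and put $r:=r_i$. Let $h$ be minimal with $\Phi_h(J)\asymp J^{r+1}$. By Lemma~\ref{paths}, $h$ is accumulating, $r_h=r$ and $\Phi_{h-1}(J)\lesssim J^r$. Let $\Lambda$ be the set of levels on which the path has an edge outside $G_{h-1}$. Then
\[\sum_{j\in\Lambda}L_h(j)\lesssim n.\]
The induction hypothesis covers the part of the path above $\Lambda$. The edge on a level $j\in\Lambda$ and the stretch in $G_{h-1}$ directly below it have weight $O((j+1)^r)$. Take $J$ as in the definition of $D_h(n)$, so that $n\lesssim JL_h(J)$. By~\eqref{weightlength} the quotient $(j+1)^r/L_h(j)$ is eventually nonincreasing. We split the sum at $J$ and get
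\[\sum_{j\in\Lambda}(j+1)^r\lesssim J^{r+1}+\frac{J^r}{L_h(J)}\sum_{j\in\Lambda}L_h(j)\lesssim J^{r+1}=D_h(n).\]

\emph{Third step: factors.} The second step bounds $g$ on the prefixes of the words $\sigma^N(b)$. For suffixes we apply the first two steps to the morphism whose images are the mirror images of the $\sigma(b)$. This gives finitely many further candidates, which are again lower bounds for $D_g$.

Given a factor $u$, take $N$ minimal such that $u$ occurs in some $\sigma^N(b)$. If $N\ge1$, the borders of the blocks $\sigma^{N-1}(c)$ cut $u$ into boundedly many prefixes and suffixes of such blocks. So $D_g$ has the order of the largest candidate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{binary} and of the three cases in Theorem~\ref{main}]
We apply Theorem~\ref{discthm} to the coordinates of $f\circ\pi$ and get $D(n)\asymp n^\alpha(\log n)^\beta$. Lemma~\ref{compare} now reads
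\[D(n)\lesssim\Av(n)\le\UU(n)\lesssim D(n)^{\#\Gamma-1}.\]
For $\#\Gamma=2$ this is Theorem~\ref{binary}. In general, $\alpha>0$ gives case (iii). If $\alpha=0$, then $\beta$ is a nonnegative integer. We are in case (i) for $\beta=0$ and in case (ii) for $\beta\ge1$.
\end{proof}

\begin{ex}
Let $\sigma\colon a\mapsto aab$, $b\mapsto bbbc$, $c\mapsto ccc$, and let $\pi$ send $a$ to $1$ and the other letters to $0$. The word $\pi(\sigma^j(a))$ has $2^j$ ones and length $\asymp j3^j$. We get $\UU(n)\asymp(n/\log n)^{\log2/\log3}$, so $\beta$ can be irrational.
\end{ex}

\section{Uniformly recurrent words}\label{ur}

By a theorem of Durand \cite{Dur}, every uniformly recurrent morphic word is a letter-to-letter image of a fixed point of a primitive morphism. So in this section we assume that $y=\sigma^\omega(a)$ is uniformly recurrent, that $x=\pi(y)$, and that $D(n)\lesssim(\log n)^C$. We allow letters that are not growing, since we need this in Section~\ref{pure}. We write $f$ also for $f\circ\pi$ and for the corresponding linear map on $\R^\Sigma$.

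Growing letters occur with bounded gaps. If $b$ is growing, $\sigma^j(b)$ contains any given factor of $y$ for large $j$. So the part of the prefix graph on the growing letters is strongly connected and aperiodic. Its Perron eigenvalue $\theta>1$ satisfies $|\sigma^j(b)|\asymp\theta^j$ for all growing $b$. All paths in this section lie in this part of the graph.

Decompose $\R^\Sigma=E_<\oplus E\oplus E_>$ into the $M$-invariant subspaces belonging to the eigenvalues of modulus less than, equal to and greater than $1$. The sequences $f(M^jv)$ grow at most polynomially, so $f$ vanishes on $E_>$ by Lemma~\ref{exp}. Let $T$ be the restriction of $M$ to $E$, and let $\varphi(u)$ be the component of $\Psi(u)$ in $E$. For every fixed word $u$ we then have
\begin{equation}\label{centre}
f(\sigma^j(u))=f(T^j\varphi(u))+O(\eta^j)\quad\text{with some }\eta<1.
\end{equation}

Not every direction of $E$ contributes to the complexity. As in \cite{Ada1,Ada2}, the words between equal letters decide which directions do.

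\begin{de}
Let $V\subseteq E$ be the span of the vectors $\varphi(y[i,i'))$, where $y_i=y_{i'}$ is a growing letter.
\end{de}

Let $b=y_i=y_{i'}$ and $c$ be growing letters, and suppose that $c$ occurs in $\sigma^j(b)$. Then the word between the corresponding occurrences of $c$ in $\sigma^j(y_i)$ and $\sigma^j(y_{i'})$ has the same Parikh vector as $\sigma^j(y[i,i'))$. With $j=1$ this shows $TV\subseteq V$, and hence $TV=V$. With a large $j$ it shows that the words between occurrences of any single growing letter $c$ already span $V$.

Replacing $\sigma$ by a power changes neither $E$ nor $\varphi$ nor $V$. So we may assume that for all growing $b,c$ the words between the occurrences of $c$ in $\sigma(b)$ span $V$.

For a growing letter $c$ let $h(c)$ be the value of $\varphi$ on the prefix of $y$ before the first $c$. For a position $i$ of a growing letter and for an edge $e$ from $b$ to $c$ we put
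\[\psi(i):=\varphi(y[0,i))-h(y_i)\in V,\qquad\omega_e:=Th(b)+\varphi(p_e)-h(c).\]
Suppose that $i$ lies in the block $\sigma^N(y_t)$ of $y=\sigma^N(y)$ and has the path $e_{N-1},\dots,e_0$ there. Then
\begin{equation}\label{psi}
\psi(i)=T^N\psi(t)+\sum_{j<N}T^j\omega_{e_j},\qquad f(y[0,i))=f(\psi(i))+O(1).
\end{equation}
The first formula is a telescoping sum, and the second follows from~\eqref{centre}. Note that $\psi(0)=0$, and that the case $N=1$ shows $\omega_e\in V$. By our choice of $\sigma$, the $\omega_e$ of the edges from $b$ to $c$ span $V$ affinely. So their average $\omega_{bc}$ is an interior point, relative to $V$, of their convex hull.

On $V$ we write $T=S\exp(K)$ with commuting maps $S$ and $K$, where $S$ is semisimple and $K$ is nilpotent. The powers $S^j$, $j\in\Z$, are bounded. The Jordan form of $K$ on the eigenspaces of $S$ gives an $S$-invariant decomposition
\[V=V_1\oplus V_2\oplus\cdots\quad\text{with }V_{r+1}=KV_r.\]
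Let $\delta_H$ be multiplication by $H^{-r}$ on $V_r$. Fix a Euclidean norm and put $\|v\|_H:=|\delta_Hv|$. We have
\begin{equation}\label{scale}
\delta_HT^j=S^j\exp(\tfrac jHK)\,\delta_H,\quad\text{hence}\quad\|T^jv\|_H\lesssim\frac{|v|}H\quad\text{for }0\le j\le H.
\end{equation}
Now we can define the box and the exponent:
\[B_N:=f(\{v\in V\mid\|v\|_N\le1\}),\qquad d:=\sum_{r\ge1}\dim f(V_r\oplus V_{r+1}\oplus\cdots).\]
The formula for $d$ is an analogue of the formula of Bass and Guivarc'h for the growth of nilpotent groups \cite{Bas}.

\begin{lem}\label{box}
Let $C,\varepsilon>0$ be fixed. Any translate of $\Z^\Gamma$ has $O(N^d)$ points within distance $C$ of $CB_N$. The set $\varepsilon B_N$ contains $\gtrsim N^d$ points with mutual distances larger than $C$.
\end{lem}
\begin{proof}
We build a basis of $f(V)$ for decreasing $r$. In step $r$ we add images of vectors of $V_r$ until $f(V_r\oplus V_{r+1}\oplus\cdots)$ is spanned. Consider the box centered at $0$ with side $N^r$ along the vectors added in step $r$. It has volume $\asymp N^d$, and $B_N$ lies between two constant multiples of it.
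\end{proof}

\begin{lem}\label{upper}
If $u$ is a factor of $y$ with $|u|\lesssim\theta^N$, then $f(u)$ is within distance $C$ of $CB_N$ for a constant $C$. In particular $\UU(n)\lesssim(\log n)^d$.
\end{lem}
\begin{proof}
After moving the ends by $O(1)$ we have $u=y[i,i')$ with growing letters $y_i$ and $y_{i'}$. They lie in blocks $\sigma^N(y_t)$ and $\sigma^N(y_{t'})$ with $t'-t=O(1)$. By~\eqref{psi} we have $\psi(i')-\psi(i)=\sum_{j\le N}T^jv_j$ with bounded $v_j\in V$. Now use~\eqref{scale} and Lemma~\ref{box}.
\end{proof}

For the lower bound we use the usual Markov chain on the prefix graph, which also underlies the limit theorems for such sums \cite{PS}. Let $\xi>0$ be a Perron eigenvector, so that $\theta\xi_b$ is the sum of $\xi_c$ over the edges $b\to c$. We follow an edge from $b$ to $c$ with probability $\xi_c/(\theta\xi_b)$. Then parallel edges are equally likely, and every path of length $N$ has probability $\asymp\theta^{-N}$.

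The chain mixes exponentially fast. Let $\zeta$ be a $V$-valued function on the edges with stationary mean zero. Expanding the square and using~\eqref{scale}, we get for every starting vertex and all $I\le J\le H$
\begin{equation}\label{var}
\mathbb E\,\Big\|\sum_{I\le j<J}T^j\zeta(e_j)\Big\|_H^2\lesssim\frac1H.
\end{equation}
Let $\overline\omega$ be the stationary mean of $\omega_e$, which is also that of $\omega_{bc}$. Put
\[\Omega_H:=\sum_{\lfloor H/2\rfloor\le j<H}T^j\overline\omega.\]
The \emph{value} of a path is $\sum_jT^j\omega_{e_j}$. The \emph{first edge} at $b$ is the edge to the first growing letter of $\sigma(b)$.

\begin{lem}\label{control}
There is $\varepsilon>0$ with the following property. Let $H$ be large, $b$ growing and $R\in V$ with $\|R\|_H\le\varepsilon$. Then there is a path from $b$ on the levels $[\lfloor H/2\rfloor,H)$ which begins with $\lceil\sqrt H\rceil$ first edges and whose value $Y$ satisfies
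\[\|Y-\Omega_H+R\|_H\lesssim H^{-1/2}.\]
\end{lem}
\begin{proof}
Consider the linear map $Q\mapsto\int_{1/2}^1\exp(tK)Q(t)\,dt$ on the $V_1$-valued polynomials of degree less than $\dim V$. It is onto $V$, because the first $\dim V$ moments of $Q$ can be prescribed and $K^rV_1=V_{r+1}$. Choose a preimage $Q$ of $-\delta_HR$ with coefficients $O(\varepsilon)$, and put $v_j:=S^{-j}Q(j/H)$. By~\eqref{scale}, $\delta_H\sum_jT^jv_j$ is a Riemann sum for the integral. So
\[\Big\|R+\sum_{\lfloor H/2\rfloor\le j<H}T^jv_j\Big\|_H\lesssim\frac1H.\]
If $\varepsilon$ is small, then $\omega_{bc}+v_j$ is always a convex combination of the $\omega_e$ of the edges from $b$ to $c$.

We choose the path at random. After the prescribed first edges its vertices follow the Markov chain. Given the vertices, we choose the edges independently in such a way that an edge $e_j$ from $b$ to $c$ satisfies $\mathbb E\,\omega_{e_j}=\omega_{bc}+v_j$.

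The vector $Y-\Omega_H-\sum_jT^jv_j$ now has three parts. The prescribed levels contribute $O(H^{-1/2})$ to its norm $\|\cdot\|_H$ by~\eqref{scale}. The terms $T^j(\omega_{bc}-\overline\omega)$ contribute $O(H^{-1/2})$ in quadratic mean by~\eqref{var}. So do the terms $T^j(\omega_{e_j}-\omega_{bc}-v_j)$, which are independent and centered once the vertices are given. Hence some path satisfies the claim.
\end{proof}

Now we hit a given point of the box up to a bounded error, and we do so with a positive proportion of all lengths.

\begin{lem}\label{steer}
Let $N$ be large and $z\in V$ with $\|z\|_N\le\varepsilon$. There are $\gtrsim\theta^N$ integers of the form $i'-i$, where $i$ and $i'$ are positions of growing letters in $\sigma^N(a)$ and
\[\psi(i')-\psi(i)=z+O(1).\]
The constants do not depend on $z$.
\end{lem}
\begin{proof}
Let $H_0:=N$ and $H_{k+1}:=\lfloor H_k/2\rfloor$. Let $k_0$ be the last index with $H_{k_0}\ge H^*$, where $H^*$ is a large constant. For $k<k_0$, \emph{stage $k$} consists of the levels $[H_{k+1},H_k)$.

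\emph{First step: the position $i'$.} We call a path from $a$ on the levels $[0,N)$ \emph{good} if the following holds for all $k<k_0$.
\begin{enumerate}
\item[(a)] The value $X_k$ of its part in stage $k$ satisfies $\|X_k-\Omega_{H_k}\|_{H_k}\le H_k^{-1/4}$.
\item[(b)] One of its $\lceil\frac12\sqrt{H_{k+1}}\rceil$ highest edges below stage $k$ is not a first edge.
\end{enumerate}
By~\eqref{var} and Chebyshev's inequality, (a) fails with probability $O(H_k^{-1/2})$. Condition (b) fails with probability $O(\theta^{-\sqrt{H_{k+1}}/2})$. For large $H^*$ these probabilities have sum at most $1/2$. So there are $\gtrsim\theta^N$ good paths.

\emph{Second step: the position $i$.} For every good path we build a \emph{partner} path from $a$, stage by stage. Let $Y_k$ be its value in stage $k$, and put
\[R_0:=z,\qquad R_{k+1}:=R_k-X_k+Y_k.\]
Suppose that $\|R_k\|_{H_k}\le\varepsilon$. In stage $k$ the partner follows the path of Lemma~\ref{control} for $R=R_k$, selected by a fixed rule. By (a) we get $\|R_{k+1}\|_{H_k}\lesssim H_k^{-1/4}$. Hence $\|R_{k+1}\|_{H_{k+1}}\le\varepsilon$ for large $H^*$, and we can continue. Below the last stage the partner uses first edges only.

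Let $i'$ and $i$ be the positions of the good path and of its partner. Since $H_{k_0}$ is bounded, \eqref{psi} gives
\[\psi(i')-\psi(i)-z=-R_{k_0}+O(1)=O(1).\]

\emph{Third step: the differences.} Take two good paths that differ in some stage, with positions $i_1'<i_2'$ and partner positions $i_1,i_2$. Let $k$ be the first stage in which they differ, and put $H:=H_{k+1}$.

The part of a partner in stage $k$ depends only on earlier stages of the good path. So the two partners agree down to the end of stage $k$, and then also on the next $\lceil\sqrt H\rceil$ levels. Therefore $|i_2-i_1|\lesssim\theta^{H-\sqrt H}$.

On the other hand $i_1'$ and $i_2'$ lie in different blocks $\sigma^H(y_t)$. The label of an edge that is not a first edge contains a growing letter. So by (b) the distance from $i_2'$ to the beginning of its block is $\gtrsim\theta^{H-\sqrt H/2}$. For large $H^*$ it follows that $i_1'-i_1\ne i_2'-i_2$.

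Thus good paths with the same difference $i'-i$ agree on all levels $\ge H_{k_0}$. Hence each difference comes from $O(1)$ good paths.
\end{proof}

\begin{cor}\label{lower}
There are $\gtrsim\theta^NN^d$ vectors $\Psi(\pi(p'))-\Psi(\pi(p))$, where $p$ and $p'$ are prefixes of $\sigma^N(a)$.
\end{cor}
\begin{proof}
By Lemma~\ref{box} we can choose $\gtrsim N^d$ vectors $z$ with $\|z\|_N\le\varepsilon$ whose images $f(z)$ are further apart than any given constant. Apply Lemma~\ref{steer} to each of them. The resulting difference of Parikh vectors determines $i'-i$. By~\eqref{psi} it also determines $f(z)$ up to $O(1)$, and hence $z$.
\end{proof}

Up to sign, these are Parikh vectors of factors of $x$ of length at most $|\sigma^N(a)|\asymp\theta^N$. So $\Av(n)\gtrsim(\log n)^d$. Together with Lemma~\ref{upper} this proves Theorem~\ref{main} for uniformly recurrent words.

\begin{ex}\label{exd}
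In the following examples $\pi$ is the identity, $E_>$ is the kernel of $f$ and $T$ is semisimple. So $d=\dim V$.
\begin{itemize}
\item The morphism on the $2$-blocks of the Thue--Morse word has the eigenvalues $2,1,0,-1$. The eigenvalue $1$ belongs to the linear form $|u|_{01}-|u|_{10}$, which vanishes between equal blocks. Only $-1$ contributes to $V$, and we recover the order $\log n$.
\item Let $\sigma(c)=0\,(c+1)$ on the alphabet $\Z/(d+1)\Z$. Then $E$ consists of the vectors with sum zero, and $T$ is the cyclic shift. Each $\sigma(c)$ starts with $0$ and is followed by $0$, so $V=E$. The order is $(\log n)^d$.
\end{itemize}
\end{ex}

\section{Pure morphic words}\label{pure}

Now let $x=y=\sigma^\omega(a)$ be in case (ii), so that $D(n)\lesssim(\log n)^C$. We will see that $y$ is made of factors of a uniformly recurrent word and of few other letters. We call a letter $c$ \emph{common} if $\mu_c>0$ and \emph{rare} if $\mu_c=0$. Every common letter occurs in every long factor.

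\begin{lem}\label{core}
The images of common letters consist of common letters. After $\sigma$ is replaced by a power, there is a common letter $b$ such that $y':=\sigma^\omega(b)$ exists and is uniformly recurrent. Furthermore $M\mu=\theta\mu$ with $\theta>1$, and $|\sigma^j(c)|\lesssim\theta^j\asymp|\sigma^j(b)|$ for all letters $c$.
\end{lem}
\begin{proof}
All long factors satisfy $\Psi(u)=|u|\mu+O((\log|u|)^C)$. With $\theta:=\sum_c\mu_c|\sigma(c)|\ge1$ this gives $M\mu=\theta\mu$, and hence the first claim. It also gives
\begin{equation}\label{len}
|\sigma(u)|=\theta|u|+O((\log|u|)^C).
\end{equation}
Suppose that $\theta=1$, and write $\sigma(a)=au$. By~\eqref{len} the lengths $|\sigma^j(a)|$ grow polynomially. Then $|\sigma^j(u)|=|\sigma^{j+1}(a)|-|\sigma^j(a)|\lesssim(\log j)^C$, so these lengths are bounded by Lemma~\ref{exp}. Thus $y=au\sigma(u)\sigma^2(u)\cdots$ is ultimately periodic, which is impossible in case (ii). So $\theta>1$, and~\eqref{len} gives $|\sigma^j(c)|\lesssim\theta^j$.

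Since $\sum_c\mu_c|\sigma^j(c)|=\theta^j$, some common letter is growing. Send each such letter to the first growing letter of its image. This map has a cycle. After passing to a power we get $\sigma(b)=vb\cdots$, where $v$ has no growing letter. The word $v$ is empty, since otherwise $\sigma^j(b)$ would begin with $j$ letters that are not growing. So $y'$ exists. The letter $b$ occurs in it with bounded gaps, and hence so does every $\sigma^j(b)$. Finally, $y'$ contains all common letters, so $|\sigma^j(b)|\gtrsim\theta^j$.
\end{proof}

We apply Section~\ref{ur} to $y'$ and take $E$, $T$, $\varphi$, $V$, $B_N$ and $d$ from there. The kernel of $f$ is $\R\mu$, so $f$ is injective on $E$. Let $\chi$ be $f$ modulo $f(V)$. By~\eqref{psi}, $\chi$ is bounded on the factors of $y'$.

If $a$ is common, then $y$ is uniformly recurrent by the argument above and we are done. So let $a$ be rare. We pass to a further power of $\sigma$ with the following three properties.
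\begin{itemize}
\item The map $T$ is the identity on $E/V$. This can be achieved, since $T$ is invertible and $\varphi$ takes finitely many values modulo $V$ on the factors of $y'$.
\item For every $c$, the words $\sigma(c)$ and $\sigma^2(c)$ contain the same letters. We call $c$ \emph{active} if $\sigma(c)$ contains a rare letter. Then active letters are rare, their images contain active letters, and the images of all other letters consist of common letters. The letter $a$ is active.
\item The maps which send an active letter to the first and to the last active letter of its image are idempotent.
\end{itemize}

The active letters cut $\sigma^N(a)$ into possibly empty \emph{gaps}. The part after the last active letter counts as a gap of level $N$. Every other gap arises from a factor $c_1uc_2$ of some $\sigma(c)$, where $c_1$ and $c_2$ are consecutive active letters. We call the occurrence of this factor in $\sigma(c)$ the \emph{kind} of the gap. The gap consists of the part of $\sigma^j(c_1)$ after its last active letter, the word $\sigma^j(u)$, and the part of $\sigma^j(c_2)$ before its first active letter. We call $j$ its \emph{level}. There are $|\sigma^{N-1-j}(a)|_c$ gaps of this kind and level.

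By the third property, the part of $\sigma^j(c_1)$ after its last active letter has the form $v\sigma(v)\cdots\sigma^{j-2}(v)\sigma^{j-1}(v')$, where $v$ and $v'$ are fixed words without active letters. The same holds in mirrored order for $c_2$. So each gap consists of $O(1)$ letters, $O(1)$ factors of $y'$ and at most two \emph{runs}
\[w\,\sigma(w)\cdots\sigma^{j-3}(w)\quad\text{or}\quad\sigma^{j-3}(w)\cdots\sigma(w)\,w.\]
Here $w=\sigma(v)$ consists of common letters and does not depend on $j$. We say that the run \emph{drifts} if $\varphi(w)\notin V$. The \emph{size} of a gap of level $j$ is $j+1$ if one of its runs drifts, and $1$ otherwise.

\begin{lem}\label{size}
The total size of the gaps of $\sigma^N(a)$ is $\asymp N^{d'}$ for an integer $d'\ge0$.
\end{lem}
\begin{proof}
For active $c$ the sequence $|\sigma^i(a)|_c$ is nondecreasing, eventually positive and polynomially bounded. By Lemma~\ref{exp} it is $\asymp i^r$ for an integer $r$. Summing over the levels, we see that each kind contributes $\asymp N^{r+2}$ or $\asymp N^{r+1}$. The last gap contributes $\asymp N$ or $1$.
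\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for pure morphic words]
We show that the exponent is $d+d'$.

\emph{Upper bound.} Since $b$ occurs with bounded gaps, every factor of length at most $n$ occurs in $\sigma^N(a)$ for some $N$ with $\theta^N\asymp n$. We call a word \emph{small} if the values of $f$ on all its factors are within distance $C$ of $CB_N$, where $C$ is a large constant.

By Lemma~\ref{upper} the factors of $y'$ in a gap are small, and so are the single pieces $\sigma^i(w)$ of a run. A run that does not drift is small as a whole, by~\eqref{centre} and~\eqref{scale}. So $\sigma^N(a)$ is a product of $O(N^{d'})$ small words.

Slide a window of fixed length through $\sigma^N(a)$. Its positions fall into $O(N^{d'})$ intervals, in each of which either end stays inside one small word. By Lemma~\ref{box} each interval gives $O(N^d)$ Parikh vectors. Hence $\UU(n)\lesssim(\log n)^{d+d'}$.

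\emph{Lower bound.} We select $\gtrsim N^{d'}$ occurrences of $b$ in $\sigma^N(a)$. If a run drifts, then $w$ is nonempty. It even contains a growing letter, since $y$ has no long factors without one. So $\sigma^i(w)$ contains $b$ for large $i$. In each gap of large level with a drifting run we fix one such run. We select one $b$ from each of its pieces $\sigma^i(w)$ for which $i$ is a positive multiple of a large constant $q$. From every other gap that contains $b$ we select one occurrence. Only boundedly many consecutive gaps can avoid $b$, so Lemma~\ref{size} gives the claimed number.

Applying $\sigma^N$ turns the selected letters into blocks $\sigma^N(b)$ in $\sigma^{2N}(a)$, which we call \emph{left blocks}. Fix $t\ge1$ with $y_t=b$, and call $\sigma^{2N}(y_t)$ the \emph{right block}. We count the Parikh vectors of the factors that begin in a left block and end in the right block. These factors have length $O(\theta^{2N})$.

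The right block contains $\gtrsim\theta^N$ copies of $\sigma^N(b)$ whose starting points are more than $2|\sigma^N(b)|$ apart. For a fixed left block each copy gives $\gtrsim\theta^NN^d$ vectors by Corollary~\ref{lower}, and different copies give different lengths. So each left block gives $\gtrsim\theta^{2N}N^d$ vectors.

Left blocks from different gaps give factors with different numbers of active letters. Now take two left blocks from the pieces $i\ne i'$ of the same run. Recall that $T$ is the identity on $E/V$ and that $\chi$ is bounded on factors of $y'$. So by~\eqref{centre}, the values of $\chi$ on factors beginning in the two blocks differ by
\[\pm(i-i')\chi(\varphi(w))+O(1).\]
We have $\chi(\varphi(w))\ne0$, since $\varphi(w)\notin V$ and $f$ is injective on $E$. Hence this difference is nonzero if $q$ is large.

So different left blocks give different vectors, and there are $\gtrsim\theta^{2N}N^{d+d'}$ in total. This proves $\Av(n)\gtrsim(\log n)^{d+d'}$.
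\end{proof}

\section{Sums of two squares}\label{squares}

In Section~\ref{pure} the number of active letters kept different gaps apart. A letter-to-letter map can hide this number, and then arithmetic decides which Parikh vectors coincide.

We define a morphism $\sigma$ by the rules
\begin{gather*}
\mathtt A\mapsto\mathtt A\,{\circ}^7\,\mathtt B,\qquad
\mathtt B\mapsto\mathtt B\,\mathtt e_1\mathtt C\,\mathtt w_2,\qquad
\mathtt C\mapsto\mathtt C\,\mathtt e_1\mathtt n_1\mathtt s_1,\qquad
\mathtt w_2\mapsto\mathtt w_2\mathtt w_1,\\
v_1\mapsto v_1v_0,\qquad v_0\mapsto v_0\quad(v\in\{\mathtt e,\mathtt w,\mathtt n,\mathtt s\}),\qquad{\circ}\mapsto{\circ},
\end{gather*}
where each image is padded on the right with $\circ$ to length $16$. Let $y:=\sigma^\omega(\mathtt A)$. We read words as walks in $\Z^2$. The letters $\mathtt e_0,\mathtt w_0,\mathtt n_0,\mathtt s_0$ are unit \emph{steps} to the east, west, north and south, and the other letters do not move. Let $F(i)$ be the end point of the walk $y[0,i)$.

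The word $\sigma^j(v_1)$ makes $j$ steps in direction $v$, and $\sigma^j(\mathtt w_2)$ makes $\binom j2$ steps to the west. The word $\sigma^q(\mathtt C)$ goes $r$ steps east, $r$ steps north and $r$ steps south for $r=0,\dots,q-1$. Hence $\sigma^j(\mathtt B)$ traces a \emph{comb}. It consists of a horizontal segment of length at most $j^2$ with a vertical tooth of height $r$ at
\[\binom{q+1}2+\binom{r+1}2\qquad\text{for all }0\le r<q<j.\]
The walk ends at $(\binom j2,0)$. For every letter $c\ne\mathtt A$, the walk $\sigma^j(c)$ has $O(j^3)$ steps and diameter $O(j^2)$.

\begin{lem}\label{comb}
The walk $\sigma^j(\mathtt B)$ visits $\asymp j^3/\sqrt{\log j}$ points.
\end{lem}
\begin{proof}
The position $t$ of a tooth satisfies $8t+2=(2q+1)^2+(2r+1)^2$. By Landau's theorem \cite{Lan}, the number of sums of two squares up to $X$ is asymptotic to a positive constant times $X/\sqrt{\log X}$. This gives the upper bound.

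An integer $m$ is a sum of two squares if and only if $2m$ is. The sums of two odd squares are the doubles of the odd sums of two squares. So $\gtrsim j^2/\sqrt{\log j}$ integers $m\in[j^2/4,j^2/2]$ have the form $u^2+v^2$ with odd $u\ge v\ge1$. If $v<u/4$, we replace $m$ by $5m=(2u-v)^2+(u+2v)^2$. We discard the $O(j)$ numbers with $u=v$. This leaves $\gtrsim j^2/\sqrt{\log j}$ different numbers $u^2+v^2$ with odd $u,v$ and $j/12\le v<u<2j-1$. They give teeth of height $\gtrsim j$ at different positions.
\end{proof}

\begin{lem}\label{walk}
The set $\{F(i+m)-F(i)\mid i\ge0\}$ has $\asymp(\log m)^4/\sqrt{\log\log m}$ elements.
\end{lem}
\begin{proof}
Let $16^N\le m<16^{N+1}$. For $i\ge16^{N-1}$ the window $y[i,i+m)$ lies in a word $\sigma^{N-1}(u)$, where $u$ has bounded length and does not contain $\mathtt A$. The difference changes only when an end of the window passes a step. So these $i$ give $O(N^3)$ values.

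Now let $i<16^{N-1}$. The right end of the window passes $O(N^3)$ steps in total, and $F(i+m)=F(m)+O(N^2)$. The left end passes steps only in the intervals
\[I_j:=[8\cdot16^j,9\cdot16^j),\qquad j\le N-2,\]
where $y$ reads $\sigma^j(\mathtt B)$. We call $j$ \emph{exceptional} if $y$ has a letter other than $\circ$ in $m+I_j$.

At most one $j$ is exceptional. Indeed, suppose that $j'<j$ both are, and put $t:=\lfloor m/16^j\rfloor$. Since $j$ is exceptional, one of $y_{t+8},y_{t+9}$ differs from $\circ$. Since $j'$ is exceptional, so does one of $y_t,y_{t+1}$. These two positions differ by $7$, $8$ or $9$. But from position $16$ on, letters other than $\circ$ occur only at positions congruent to $0,1,2,3$ modulo $16$. This is a contradiction.

If $j$ is not exceptional, then $F(i+m)$ is constant for $i\in I_j$. So the differences form a reflected translate of the comb $\sigma^j(\mathtt B)$. All remaining $i$ give $O(N^3)$ values. By Lemma~\ref{comb} there are $O(N^4/\sqrt{\log N})$ values in total.

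The points coming from a non-exceptional $j$ are within $O(N^2)$ of $F(m)-(\binom j3,0)$. So every point comes from only $O(1)$ such $j\in[N/2,N-2]$. Lemma~\ref{comb} now gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
Let $x$ be the image of $y$ under
\[\mathtt e_0\mapsto001,\quad\mathtt w_0\mapsto122,\quad\mathtt n_0\mapsto011,\quad\mathtt s_0\mapsto022,\quad\text{all other letters}\mapsto012.\]
Let $x'$ be the image of $x$ under $0\mapsto1100$, $1\mapsto1000$, $2\mapsto0000$. Both words are images of a $16$-automatic word under uniform morphisms, so they are $2$-automatic \cite[Chapter 6]{AS}.

In the image of a letter of $y$, the numbers of zeros and ones are $(1,1)$ plus the step of that letter. So the Parikh vectors of the factors of $x$ of length $n$ form, up to a translation and after dropping the last entry, a set at bounded Hausdorff distance from the set of Lemma~\ref{walk} with $m=\lfloor n/3\rfloor$. Such subsets of $\Z^2$ have comparable sizes. This gives the order of $\PP_x^{(1)}$.

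The $2$-abelian class of a binary word $u$ of given length determines $|u|_1$ and $|u|_{11}$, and these two numbers leave boundedly many choices for the class. For the image of a ternary word $v$ they equal $2|v|_0+|v|_1$ and $|v|_0$. So the same argument gives $\PP_{x'}^{(2)}(n)\asymp\PP_x^{(1)}(\lfloor n/4\rfloor)$.

Finally, if $r$ is $k$-regular, then the sums $\sum_{n<k^N}r(n)$ satisfy a linear recurrence in $N$. If $r$ had the order in question, these sums would be $\asymp k^NN^4/\sqrt{\log N}$. This contradicts Lemma~\ref{exp}.
\end{proof}

\end{document}
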